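# Variables with few occurrences in minimally unsatisfiable clause-sets: the sharp asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathrm{VDM}(k)$ be the largest minimum variable-degree of a minimally unsatisfiable clause-set with $k$ more clauses than variables. Kullmann and Zhao proved $\mathrm{VDM}(k)\le\mathrm{nM}(k)=k+\log_2k+O(1)$, improved this by $1$ for infinitely many $k$, and conjectured that no larger improvement is possible. We show that
$$\mathrm{nM}(k)-\mathrm{VDM}(k)\le\Big(\frac12+o(1)\Big)\frac{(\log_2\log_2k)^2}{\log_2\log_2\log_2k}$$
for all $k$, with equality for almost all $k$. So their conjecture is false, while $\mathrm{VDM}(k)-k\sim\log_2k$. The proof relates variable-degrees to model counting. It also yields the asymptotic number of clauses needed for a CNF with exactly $d$ models, for almost all $d$. We further prove their conjectures on finding autarkies and on full clauses in hitting clause-sets, and refute two more of their conjectures.

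**Keywords:** minimal unsatisfiability, deficiency, minimum variable-degree, non-Mersenne numbers, model counting, hitting clause-set, autarky

## 1 Introduction

A minimally unsatisfiable CNF with few more clauses than variables always has a variable that occurs rarely. Inductive arguments about such formulas split on this variable, so one wants to know how rare it must be. We follow the terminology of Kullmann and Zhao [10], and cite their results by the numbering of the extended version.

### 1.1 Deficiency and minimum variable-degree

A clause-set $F$ with $c(F)$ clauses and $n(F)$ variables has *deficiency* $\delta(F)=c(F)-n(F)$. The *degree* of a variable is the number of clauses containing it in either sign, and $\mu\mathrm{vd}(F)$ is the minimum degree. A clause is *full* if it contains every variable. The minimally unsatisfiable clause-sets form the class $\mathcal{MU}$, and have deficiency at least $1$ [1]. The subclass $\mathcal{UHIT}$ consists of those which are *hitting*, that is, any two clauses clash.

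Among $F\in\mathcal{MU}$ with $\delta(F)=k$ and $n(F)\ge1$, let $\mathrm{VDM}(k)$ be the maximum of $\mu\mathrm{vd}(F)$, and $\mathrm{FCM}(k)$ the maximum number of full clauses. The corresponding maxima over $\mathcal{UHIT}$ are $\mathrm{VDH}(k)$ and $\mathrm{FCH}(k)$. Write $\operatorname{ld}=\log_2$ and $\operatorname{fld}=\lfloor\operatorname{ld}\rfloor$. The central bound of [10] is
$$\mathrm{FCM}(k)\le\mathrm{VDM}(k)\le\mathrm{nM}(k),\qquad k+\operatorname{fld}k\le\mathrm{nM}(k)\le k+1+\operatorname{fld}k,$$
where $\mathrm{nM}(k)$ is the $k$-th positive integer not of the form $2^m-1$. Put
$$\Lambda(k):=\frac{(\operatorname{ld}\operatorname{ld}k)^2}{2\operatorname{ld}\operatorname{ld}\operatorname{ld}k}.$$
Our main result (Theorems 3.4 and 6.1) is that for every $\varepsilon>0$
$$\begin{aligned}\mathrm{VDM}(k)\ge\mathrm{FCM}(k)&\ge\mathrm{nM}(k)-(1+\varepsilon)\Lambda(k)&&\text{for all large }k,\\ \mathrm{VDM}(k)&\le\mathrm{nM}(k)-(1-\varepsilon)\Lambda(k)&&\text{for almost all }k.\end{aligned}$$
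"Almost all" means all outside a set of natural density zero. Exceptions are unavoidable, since $\mathrm{VDM}(k)=\mathrm{nM}(k)$ for $k=2^m-m$.

### 1.2 Some intuitions about the bounds

Take an irredundant clause-set with $n$ variables, $m$ clauses and $d$ models, and exclude each model by a full clause. The result is in $\mathcal{MU}$, has deficiency $d-(n-m)$, and has all degrees at least $d$. Since $n\ge\operatorname{ld}d$, we get close to $\mathrm{nM}$ whenever $d$ is the model count of few clauses. Conversely, we show that the deficiency of every nearly extremal element of $\mathcal{MU}$ is close to such a model count, however many variables it has.

The function $\Lambda$ arises as follows. Let $d$ have $N$ binary digits. The digits at distance about $\ell$ from the top are governed by clauses of length about $\ell$. A group of about $\operatorname{ld}\ell$ clauses can control the digits at distances from $\ell/\operatorname{ld}N$ to $\ell$, and essentially no more. Summing over these ranges gives $(\operatorname{ld}N)^2/(2\operatorname{ld}\operatorname{ld}N)$.

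### 1.3 Related work

The bound $\mathrm{VDM}(k)\le2k$ is due to Kullmann [7], and $\mathrm{VDM}\le\mathrm{nM}$ first appeared in [9]. In [10, Section 14] it is lowered by $1$ at $k=2^m-m+1$ for $m\ge3$, and further improvements by $1$ are announced. The best previous general lower bound known to us is $\mathrm{FCH}(k)\ge S_2(k)$ from [11], where $S_2(k)$ is the least $f$ with $2^k\mid f!$. This bound is only $k+1$ for infinitely many $k$. For a survey see [8]. We use the methods of saturation, splitting and restriction from [7, 10] throughout.

Formulas with exactly $d$ models and $O(\log d)$ clauses were used in [4]. Chandran, Gajjala and Meel [5] reduced the size to $O(\sqrt{\log d}\log\log d)$, for monotone DNFs. They also proved a lower bound $\Omega(\log\log d)$ for infinitely many $d$, by counting blocks of ones in the binary expansion. Our construction shares with theirs the idea of storing digits in inclusion–exclusion terms, and Corollary 5.3 uses their block argument.

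### 1.4 Overview on results

Section 3 constructs clause-sets with a prescribed number of models and derives the lower bound. Section 4 passes from variable-degrees to model counts, and Section 5 shows that few such counts exist. Section 6 concludes the upper bound, which refutes [10, Conjecture 12.2], namely $\mathrm{VDM}\ge\mathrm{nM}-1$.

Section 7 proves $\mathrm{FCH}=S_2$, conjectured in [10, 11]. It also refutes $\mathrm{VDM}=\mathrm{VDH}$ and $\mathrm{FCM}\ge\mathrm{VDM}-1$ [10, Conjectures 12.1, 12.8]. Section 8 proves [10, Conjecture 10.4] on finding autarkies.

## 2 Preliminaries

### 2.1 Clause-sets and autarkies

In a *multi-clause-set* clauses are counted with multiplicity, and $F'\le F$ denotes containment. The empty clause is $\bot$, and the empty clause-set is $\top$. Applying a partial assignment $\varphi$ gives $\varphi*F$: satisfied clauses and false literals are removed.

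The *restriction* $F[Z]$ is the multi-clause-set obtained by deleting the clauses without a variable in $Z$, and deleting all literals outside $Z$ from the others. The *surplus* $\sigma(F)$ is the minimum of $\delta(F[Z])$ over $\emptyset\ne Z\subseteq\operatorname{var}(F)$.

An *autarky* is a partial assignment satisfying every clause it touches, and it is *non-trivial* if it touches some clause. $F$ is *lean* if it has no non-trivial autarky. An element of $\mathcal{MU}$ is *saturated* if adding any literal to any clause makes it satisfiable. We use the following facts from [10].

- **(F1)** Elements of $\mathcal{MU}$ are lean, and so are restrictions and unions of lean multi-clause-sets. A lean $F\ne\top$ is unsatisfiable, and $\delta(F')<\delta(F)$ for all $F'\le F$ with $F'\ne F$. In particular $\delta(F)\ge1$ (Subsection 2.7).
- **(F2)** If $F$ is lean and $n(F)\ge1$, then $\mu\mathrm{vd}(F)\le\delta(F)+1+\operatorname{ld}\delta(F)\le2\delta(F)$ (Corollary 9.11).
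- **(F3)** Every $F\in\mathcal{MU}$ can be saturated by adding literals over $\operatorname{var}(F)$. Assigning one variable in a saturated $F$ gives an element of $\mathcal{MU}$ (Subsections 3.2, 3.4).
- **(F4)** $\mathrm{VDM}$ is non-decreasing (Lemma 13.1). So is $\mathrm{FCM}$, since the operations in that proof keep full clauses full.

### 2.2 Critical clause-sets

For $H'\le H$ and $Z=\operatorname{var}(H)\setminus\operatorname{var}(H')$, no clause of $H'$ meets $Z$. Hence
$$\delta(H[Z])\le\delta(H)-\delta(H').\tag{1}$$

**Definition 2.1.** A multi-clause-set $H$ with $n(H)\ge1$ and $\bot\notin H$ is *critical* if $\delta(H[Z])>\delta(H)$ for all $\emptyset\ne Z\subsetneq\operatorname{var}(H)$.

This is a strict version of the class $\mathcal{SED}$ of [10, Subsection 9.1].

**Lemma 2.2.** *Let $H$ be critical.*

1. *If $\top\ne H'\le H$ and $\operatorname{var}(H')\ne\operatorname{var}(H)$, then $\delta(H')<0$.*
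2. *If $v\in\operatorname{var}(H)$, $b\in\{0,1\}$, $H'\le\langle v\to b\rangle*H$ and $\operatorname{var}(H')\ne\operatorname{var}(H)\setminus\{v\}$, then $\delta(H')\le0$.*

**Proof.** Part 1 follows from (1). For Part 2 assume $H'\neq\top$, and apply Part 1 to the clauses of $H$ from which $H'$ stems. Deleting $v$ raises their deficiency by at most $1$. ∎

### 2.3 Counting models

A clause-set *over* a set $V$ of variables need not use all of $V$. By $\#(G)$ we denote its number of models in $\{0,1\}^V$. We need three standard facts.

- **(F5)** If $G$ is satisfiable, then $\#(G)\ge2^{|V|-c(G)}$, by fixing one true literal per clause.
- **(F6)** If no variable occurs in both signs, then $\#(G)\ge2^{|V|}\prod_{C\in G}(1-2^{-|C|})$. This is the Harris–Kleitman inequality [2, Chapter 6].
- **(F7)** If all degrees are at most $D$, all clauses have length at least $\ell\geq 1$, and $3\ell D\le2^\ell$, then the multi-clause-set is satisfiable. This is the Lovász Local Lemma, applied as in [6].

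## 3 The lower bound for VDM

We first prescribe many low digits of a model count with few clauses, and then iterate.

### 3.1 Prescribing the low digits

**Example 3.1.** The *digit clauses* $\{u_1,\dots,u_{i-1},\overline{u_i}\}$ for $1\le i\le\beta$ clash pairwise, and the $i$-th excludes $2^{\beta-i}$ assignments. So for every $1\le b\le2^\beta$ some subset $\mathcal K_b$ of them has exactly $b$ models over $u_1,\dots,u_\beta$.

**Lemma 3.2.** *Let $\beta\ge1$, $q\ge2$, $r=\lceil\operatorname{ld}q\rceil$ and $2^h>r$. For every integer $\rho$ there is a clause-set $G$ over $(\beta+1)q+\beta h$ variables with $c(G)\le r+2h+\beta$ and $\#(G)\equiv\rho\pmod{2^{\beta q}}$.*

**Proof.** Let $w_j=2^{j-1}$ for $1\le j<r$, and $w_r=q-2^{r-1}$. These numbers have sum $q-1$, and each $a\in\{0,\dots,q-1\}$ equals $\sum_{j\in I_a}w_j$ for some index set $I_a$.

Take disjoint blocks of new variables: $P_1,\dots,P_r$ with $|P_j|=\beta w_j$, and $Q_1,\dots,Q_h$ with $|Q_i|=\beta$. Start with a list consisting of the $\beta$ digit clauses, the positive clauses $P_j$, and two copies $Q_i^0,Q_i^1$ of each positive clause $Q_i$. Clauses keep their names when we add literals to them.

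Let $U_a$ consist of the $P_j$ with $j\notin I_a$ and, for each $i$, the copy of $Q_i$ selected by the $i$-th binary digit of $|I_a|$. As in Berger's code [3], no $U_a$ contains another: different values of $|I_a|$ give incomparable $Q$-parts, and equal values give incomparable $P$-parts.

For $a=0,\dots,q-1$ in turn, we choose a number $b$ and add a new positive literal $z_a$ to all clauses outside $U_a\cup\mathcal K_b$. This increases the model count by the number of models of $U_a\cup\mathcal K_b$ over the previous variables. By inclusion–exclusion this number is
$$\sum_{T\subseteq U_a}(-1)^{|T|}n_T,$$
where $n_T$ counts the assignments that falsify all of $T$ and satisfy $\mathcal K_b$.

The $\beta a$ variables in the blocks $P_j$ with $j\in I_a$ are unconstrained in every $n_T$. If $T\ne U_a$, a further block is unconstrained, so $2^{\beta(a+1)}$ divides $n_T$. If $T=U_a$, all other blocks are false. So is each earlier $z_{a'}$, because it occurs in a clause of $U_a\setminus U_{a'}$. Hence $n_{U_a}=2^{\beta a}b$.

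Step $a$ thus changes the count by $\pm2^{\beta a}b$ modulo $2^{\beta(a+1)}$, with a sign independent of $b$. So a suitable $b$ extends the congruence with $\rho$ from modulus $2^{\beta a}$ to $2^{\beta(a+1)}$. In total we use $\beta+\beta(q-1)+\beta h+q$ variables. ∎

### 3.2 Prescribing all digits

**Theorem 3.3.** *Every $d$ is the number of models of a clause-set with at most $(1+o(1))\Lambda(d)$ clauses, as $d\to\infty$.*

**Proof.** Let $N=\operatorname{fld}d$, $L=\operatorname{ld}N$, $\beta=\lceil L/(\operatorname{ld}L)^2\rceil$ and $h=\lceil\operatorname{ld}(L+2)\rceil$. Start with $d_0=d$ and $e_0=0$, and write $D_j=N-h-e_j$. We maintain $2^{e_j}\mid d_j$.

While $D_j\ge\beta^2(h+2)$, let $q_j=\lfloor(D_j-\beta h)/(\beta+1)\rfloor$. Lemma 3.2 gives $G_j$ over $n_j\in[D_j-\beta,D_j]$ variables with $\#(G_j)\equiv d_j/2^{e_j}\pmod{2^{\beta q_j}}$. Put
$$d_{j+1}=d_j-2^{e_j}\#(G_j),\qquad e_{j+1}=e_j+\beta q_j.$$
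Then $0\le D_{j+1}\le q_j+\beta(h+1)\le2D_j/\beta$. So the process stops after $J=O(L/\operatorname{ld}L)$ steps, and $J\le L$.

Each subtracted term is at most $2^{N-h}$, so $0<d_J<2^{N+1}$. By Example 3.1, $d_J/2^{e_J}$ is the model count of a clause-set $G_J$ over $N+1-e_J=O(\beta^2h)$ variables, with at most that many clauses. Thus $d=\sum_{j\le J}2^{e_j}\#(G_j)$.

Realise all summands over the same $N+1$ variables. For the $j$-th summand leave $e_j$ variables unused, and fix the at most $\beta+h+1$ remaining spare variables by unit-clauses.

Now take $\lceil\operatorname{ld}(J+1)\rceil$ new variables. Give each summand its own full clause over them, and add its literals to all clauses of that summand. Include the at most $J$ unused full clauses as they are. The union has exactly $d$ models. Since $q_j\le N(2/\beta)^j$, its number of clauses is at most
$$\sum_{j<J}\lceil\operatorname{ld}q_j\rceil+O\big(J(\beta+h)+\beta^2h\big)\le\frac{L^2}{2\operatorname{ld}(\beta/2)}+o\Big(\frac{L^2}{\operatorname{ld}L}\Big)=(1+o(1))\Lambda(d).\qquad∎$$

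**Theorem 3.4.** *For every $\varepsilon>0$ and all large $k$ we have $\mathrm{FCM}(k)\ge\mathrm{nM}(k)-(1+\varepsilon)\Lambda(k)$.*

**Proof.** Let $N=\operatorname{fld}k$, $M=\lceil(1+\varepsilon/2)\Lambda(k)\rceil$ and $d=k+N-M$, so that $k\le d\le2k$. Theorem 3.3 gives a clause-set with $d$ models and at most $M$ clauses, necessarily over at least $N$ variables.

Remove redundant clauses one by one, and exclude each model by a full clause. The result is in $\mathcal{MU}$, has at least $d$ full clauses, and has deficiency at most $d+M-N=k$. By (F4), $\mathrm{FCM}(k)\ge d\ge\mathrm{nM}(k)-M-1$. ∎

## 4 From variable-degrees to model counts

Throughout this section $g$ and $s$ are integers, $g$ is sufficiently large, and $1\le s\le g^{1/3}$. We consider $F\in\mathcal{MU}$ with
$$n:=n(F)\ge1,\qquad k:=\delta(F)\le2^{g+s},\qquad\mu\mathrm{vd}(F)\ge d:=k+g.$$
All implied constants are absolute. We first find about $g$ variables that occur in almost exactly the same clauses. Then we use them to approximate $k$ by a model count.

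### 4.1 Variables with nearly the same occurrences

**Lemma 4.1.** *There is $W\subseteq\operatorname{var}(F)$ with $|W|\ge g-O(s\operatorname{ld}g)$ and $c(F[W])\le d+2s+3$.*

**Proof.** A *state* is a pair $(H,D)$, where $H$ is a lean multi-clause-set with $n(H)\ge1$ and $\bot\notin H$, and $D\le\mu\mathrm{vd}(H)$ is an integer. Let $S$ be the set of variables of degree exactly $D$. Put
$$\gamma=D-\delta(H),\quad\alpha=\min(|S|,6g),\quad\theta=\frac1{2\operatorname{ld}(6g+1)},\quad\Phi=\operatorname{ld}\delta(H)-\gamma+\theta\operatorname{ld}(\alpha+1).$$
By (F2) every state has $\Phi\ge-1$. The initial state $(F,d)$ has $\gamma=g$ and $\Phi\le s+\frac12$. We repeatedly use the first applicable rule of the following list.

1. If $S=\emptyset$, increase $D$ by $1$.
2. If $H$ is not critical, replace it by $H[Z]$, where $\emptyset\ne Z\subsetneq\operatorname{var}(H)$ and $\delta(H[Z])\le\delta(H)$.
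3. If $H\notin\mathcal{MU}$, delete clauses to reach an element of $\mathcal{MU}$, and decrease $D$ by the number of deleted clauses. No variable vanishes, by Lemma 2.2.
4. If $H$ is not saturated, saturate it.
5. If a variable of $S$ occurs in every clause, stop.
6. Otherwise assign one variable, as described below.

Rule 1 lowers $\Phi$ by at least $\frac12$. Rules 2–4 do not increase $\delta(H)$, do not decrease $\gamma$, and add no variable to $S$. So they do not increase $\Phi$.

In Rule 6 we have $n(H)\ge2$. For a variable $v$ and $b\in\{0,1\}$, let $e_b\ge1$ be the number of clauses satisfied by $v\to b$, and let $H_b=\langle v\to b\rangle*H$. By (F3) and Lemma 2.2, $H_b$ is in $\mathcal{MU}$ and has lost only the variable $v$. So $(H_b,D-e_b)$ is a state with
$$\delta(H_b)=\delta(H)-e_b+1,\qquad\gamma_b=\gamma-1.$$
Its set $S_b$ contains only variables of $S$ that occur in all $e_b$ satisfied clauses. Since $e_0+e_1\ge D$, we have $\delta(H_0)+\delta(H_1)\le\delta(H)$ whenever $\gamma\ge2$.

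We can choose $v$ with $\alpha_0+\alpha_1\le\frac32\alpha$. There are two cases.

- Suppose some clause contains at most $\alpha/2$ variables of $S$. Then any variable of that clause will do. This case always occurs if $|S|\ge6g$. Indeed, $H[S]$ is unsatisfiable and its degrees are $D\le2\delta(H)\le2k$, so by (F7) it has a clause of length less than $3g$.
- Otherwise $\alpha=|S|$, and every clause contains more than half of $S$. For each $a\in S$ choose a clause $C_a$ without the variable $a$. Some variable $v$ occurs in $C_a$ for more than half of the $a\in S$. Each such $a$ is absent from $S_0$ or from $S_1$.

As $\alpha\ge1$, the average of $\alpha_b+1$ is at most $\frac78(\alpha+1)$. By concavity of the logarithm, if $\gamma\ge2$ then one of the two new states has potential at most $\Phi-\theta\operatorname{ld}\frac87$. Rule 6 moves to that state.

So while $\gamma\ge2$, Rule 1 is used at most $2s+3$ times and Rule 6 is used $O(s\operatorname{ld}g)$ times. Only Rule 6 lowers $\gamma$, hence $\gamma\ge g-O(s\operatorname{ld}g)\ge2$ throughout. Rules 2, 3 and 6 lower $n(H)+c(H)$, and between two uses of these, Rule 4 is used at most once. Thus the process stops.

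At the end $c(H)=D$, so $W:=\operatorname{var}(H)$ has exactly $\gamma$ elements. Follow the quantity $c(H[W])-D$ through the process. It starts at $c(F[W])-d$ and ends at $0$. Rule 1 lowers it by $1$, and no other rule lowers it. ∎

### 4.2 Approximating the deficiency

**Theorem 4.2.** *There is $G\subseteq F$ with $c(G)\le n-g$ whose number of models over $\operatorname{var}(F)$ satisfies*
$$k+g\le\#(G)\le k+2^{\,g-g/(20s)}.$$

**Proof.** Take $W$ from Lemma 4.1, shrunk if necessary so that $w:=|W|\le g$. Put $E=2s+3$ and $\ell=\lfloor w/(3E)\rfloor$. Then $\ell\ge g/(16s)$ and $s\operatorname{ld}g=o(g/s)$.

Call a clause *short* if it contains between $1$ and $\ell$ variables of $W$, *medium* if it contains between $\ell+1$ and $w-1$, and *dense* if it contains all $w$. There are at most $d+E$ clauses of these three kinds, and each variable of $W$ is missing from at most $E$ of them. So there are at most $2E$ short clauses and at most $wE$ medium clauses.

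Let $G$ consist of the short clauses and the clauses not meeting $W$. Since $2E\ell<w$, some variable of $W$ does not occur in $G$. Hence
$$d\le c(F\setminus G)\le d+E,\qquad c(G)\le n-g.$$
For every clause of $F$ some assignment falsifies only that clause, so $\#(G)\ge d$.

Write assignments as pairs $(\xi,\eta)$, with $\xi$ on $W$ and $\eta$ on the other variables. Let $\Sigma$ be the set of $\eta$ that extend to a model of $G$. Call $(\xi,\eta)$ *good* if it is a model of $G$ and $\xi$ satisfies all medium clauses. A good pair falsifies some dense clause.

Put $T=2^{w-2E-2}$. Fixing one true literal in each short clause shows that every $\eta\in\Sigma$ lies in at least $2^w(2^{-2E}-wE2^{-\ell})\ge2T$ good pairs.

A dense clause *belongs to* the unique $\xi$ that falsifies its $W$-literals. Put
$$K=\lceil(d+E)/T\rceil=2^{O(s\operatorname{ld}g)},\qquad J=g+s+3.$$
At most $T$ of the $\xi$ have more than $K$ dense clauses belonging to them. So every $\eta\in\Sigma$ lies in at least $T\ge J$ good pairs whose $\xi$ has at most $K$ dense clauses.

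*Claim 1. A literal $y$ that is true under some $\eta\in\Sigma$ occurs in at most $JK$ clauses of $G$.*

Take $J$ such good pairs $(\xi_i,\eta)$. Let $M_i\subseteq F$ be minimal such that $M_i$ is unsatisfiable after applying $\xi_i$ and $y\to1$. Then $M_i$ consists of clauses of $G$ not containing the literal $y$, together with between $1$ and $K$ dense clauses belonging to $\xi_i$.

Delete all literals over $W\cup\{\operatorname{var}(y)\}$, keeping multiplicities and empty clauses. This turns each $M_i$ into an element of $\mathcal{MU}$. It therefore turns the unions $M_1\cup\dots\cup M_j$ into a strictly increasing chain of lean multi-clause-sets. By (F1) the last of them has deficiency at least $J$. Restoring the deleted variables, $M=\bigcup_iM_i$ has $\delta(M)\ge J-w-1\ge s+2$.

Suppose $Z=\operatorname{var}(F)\setminus\operatorname{var}(M)$ is non-empty. Then (1) and (F2) give
$$k+g\le\mu\mathrm{vd}(F[Z])\le(k-s-2)+1+\operatorname{ld}k\le k+g-1,$$
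which is impossible. So $M$ contains all variables, and $c(M)>n$. If $y$ occurs in $t$ clauses of $G$, then $c(M)\le n-g-t+JK$. This proves Claim 1.

Consequently a variable that is not constant on $\Sigma$ has degree at most $2JK$ in $G$. Its degree in $F$ is at least $d$, so it is missing from at most $2JK+E\le3JK$ dense clauses.

*Claim 2. We have $|\Sigma|\le K$, and there are at most $d+E+3JK^3$ good pairs.*

Let $\Sigma_0\subseteq\Sigma$ have $P\le K+1$ elements. Some set $Y_0$ of at most $P-1$ non-constant variables distinguishes them. Among the pairs with $\eta\in\Sigma_0$, a dense clause containing all of $Y_0$ is falsified by at most one. There are at most $3JK^2$ other dense clauses, each falsified by at most $P$ such pairs.

So the number of good pairs with $\eta\in\Sigma_0$ lies between $2TP$ and $d+E+3JK^2P$. Since $3JK^2\le T$ and $d+E\le TK$, we get $P\le K$. Hence $|\Sigma|\le K$, and taking $\Sigma_0=\Sigma$ proves Claim 2.

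Finally, at most $KwE2^{w-\ell}$ models of $G$ are not good. Therefore
$$\#(G)\le d+E+3JK^3+KwE2^{w-\ell}\le k+2^{\,g-\ell+O(s\operatorname{ld}g)}\le k+2^{\,g-g/(20s)}.\qquad∎$$

## 5 Clause-sets with few models

The clause-set $G$ of Theorem 4.2 has not many more models than the minimum $2^g$ given by (F5). We show that such model counts have short descriptions, independent of the number of variables.

**Definition 5.1.** Let $g$ and $s\ge1$ be integers. A *$(g,s)$-number* is a positive integer at most $2^{g+s}$ that equals $\#(G)$ for some clause-set $G$ over $n$ variables with $c(G)\le n-g$.

### 5.1 A normal form

Write $[m]=\{1,\dots,m\}$.

**Lemma 5.2.** *For every $s$ there is a set $\mathcal A_s$ of $2^{O(s^5)}$ integer vectors $(a_T)_{T\subseteq[4s]}$, with $|a_T|\le2^{O(s^3)}$, such that every $(g,s)$-number has the form*
$$\sum_{T\subseteq[4s]}a_T\,2^{\,\nu-|\bigcup_{i\in T}X_i|}.\tag{2}$$
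*Here $a\in\mathcal A_s$, $0\le\nu\le g+s$ and $X_1,\dots,X_{4s}\subseteq[\nu]$. Moreover, at most $s+1$ of the $X_i$ have size at least $\operatorname{ld}(8s)$.*

**Proof.** Choose $G$ for the given number with its variable set $V$ as small as possible, and let $n=|V|$. Then:

- (i) No variable is constant on the models.
- (ii) For every binary clause, some model makes both of its literals true.

Otherwise we could substitute the constant, or identify the two variables of the clause with appropriate signs. This would remove one variable and at least one clause, and keep the model count.

Identify an assignment with its set of true variables. After flipping signs we may assume that $\emptyset$ is a model.

*Step 1: exceptional clauses.* Consider a model. Let $c_1$ be the number of literals that are the only true literal of some clause, and let $t=c(G)-c_1$. At most $t$ clauses have two or more true literals. Shorten every clause to its true literals and apply (F6):
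$$2^{g+s}\ge\#(G)\ge2^{n-c_1}(3/4)^t\ge2^g(3/2)^t.$$
So $t\le2s$. Hence, after removing at most $2s$ clauses, called *exceptional* for this model, every clause has exactly one true literal and these literals are distinct.

*Step 2: the free variables.* Choose a negative literal in each clause. Let $Y$ be the set of their variables, $X=V\setminus Y$ and $\nu=|X|$. Then $|Y|\le c(G)$. Every subset of $X$ is a model, so $\nu\le g+s$.

Let $B$ be the set of clauses meeting $X$. Each of them has two or more true literals in at least half of these models, so $|B|\le4s$ by Step 1. Let $X_i$ be the set of $X$-variables of the $i$-th clause of $B$.

Suppose $m$ of the $X_i$ have size at least $\operatorname{ld}(8s)$. Fix the chosen literals of all other clauses of $G$. This leaves a subcube of dimension at least $g+m$ in which all of $X$ is free. The $m$ clauses exclude at most half of it. Thus $2^{g+m-1}\le2^{g+s}$, and $m\le s+1$.

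*Step 3: $V$ is a union of at most $2s+1$ models.* Let $\mathcal E$ be the set of exceptional clauses for $\emptyset$, and let $R=G\setminus\mathcal E$. Each clause of $R$ has exactly one negative literal, and these literals are distinct. In particular the models of $R$ are closed under union.

We build a list $x_1,x_2,\dots$ of inclusion-maximal models of $G$, starting with any one. Let $U$ be the union of the current list. If $U\ne V$, then by (i) there is a maximal model $x\not\subseteq U$.

There are $i$ and $\emptyset\ne z\subseteq x\setminus U$ such that $x_i\cup z$ satisfies $R$. Indeed, if $x\setminus U$ satisfies $R$, take $z=x\setminus U$. Otherwise $x\setminus U$ falsifies a clause of $R$, whose negated variable $y$ lies in $x\setminus U$. Since $x$ satisfies this clause, it has a positive literal in some $x_i$, and we take $z=\{y\}$.

By maximality of $x_i$, the assignment $x_i\cup z$ falsifies a clause of $\mathcal E$. The negated variables of that clause all lie in $U\cup x$. One of them lies in $z$, since $x_i$ satisfies the clause. So appending $x$ to the list increases the number of clauses of $\mathcal E$ whose negated variables all lie in $U$. This can happen at most $2s$ times.

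*Step 4: paths.* Every literal is true in $\emptyset$ or in one of the models from Step 3. Remove the exceptional clauses of all these models, and remove $B$. This removes at most $12s^2$ clauses, and afterwards every literal occurs at most once.

At least $|Y|-12s^2$ clauses remain, of total length at most $2|Y|$. By (i) each has length at least $2$, so at most $24s^2$ have length at least $3$. Remove these too. In total we have removed at most $p:=36s^2$ clauses.

The remaining clauses are implications $y\to y'$. They form a digraph on $Y$ with in- and out-degrees at most $1$, and with no cycle by (ii). So this digraph is a disjoint union of at most $p$ paths, counting isolated vertices as paths.

A path with $l$ vertices has $l+1$ satisfying assignments, which are linearly ordered. By (i) and (ii) each of them occurs in a model of $G$. Each is forced by fixing at most two variables, so by (F5) it occurs in at least $2^{g-2}$ models. Hence $l+1\le2^{s+2}$.

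*Step 5: inclusion–exclusion.* The assignments to $Y$ satisfying the implications form a grid $\Omega$, with at most $p$ coordinates and at most $2^{s+2}$ values per coordinate. For each removed clause, the points of $\Omega$ falsifying its $Y$-literals form a product of intervals.

For $T\subseteq B$ let $N_T$ count the points of $\Omega$ that satisfy $G\setminus B$ and falsify the $Y$-literals of all clauses in $T$. Put $a_T=(-1)^{|T|}N_T$ if the clauses of $T$ have no clash on $X$, and $a_T=0$ otherwise. For unused indices take $X_i=\emptyset$, and let all coefficients involving them be $0$.

Inclusion–exclusion gives (2), with $|a_T|\le|\Omega|\le2^{O(s^3)}$. The vector $a$ is determined by the side lengths of $\Omega$, at most $p^2$ intervals, and the clash relation on $B$. These take $O(s^5)$ bits. ∎

Adding or subtracting a power of $2$ changes the number of blocks of ones in a binary expansion by at most one [5]. Expanding each $a_T$ in binary therefore gives:

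**Corollary 5.3.** *The binary expansion of a $(g,s)$-number has at most $2^{O(s)}$ blocks of ones.*

### 5.2 Counting the possible values

**Lemma 5.4.** *Fix $0<\varepsilon<\frac1{10}$. For large $N$ put $s=\lfloor(1-4\varepsilon)\Lambda(2^N)\rfloor-1$ and $g=N+2-s$. Then at most $2^{N-N^\varepsilon/2}$ integers lie within distance $2^{N-N^{1-\varepsilon}}$ of a $(g,s)$-number.*

**Proof.** Let $L=\operatorname{ld}N$ and $\lambda=L^{1+\varepsilon}$. Let $\mathcal J$ be the set of integers $j$ with $N^\varepsilon\le\lambda^j\le N^{1-\varepsilon}$. For a representation (2), let $m_j$ count the $i$ with $\lambda^{j-1}<|X_i|\le\lambda^j$.

We claim that some $j\in\mathcal J$ satisfies
$$m_j\le(1-\varepsilon)\operatorname{ld}\lambda^j\qquad\text{and}\qquad m_{j-1}\le L^{1+\varepsilon/2}.\tag{3}$$
As $4s\le L^2$, the second condition fails for at most $L^{1-\varepsilon/2}$ values of $j$. If the first failed for all other $j\in\mathcal J$, then Lemma 5.2 would give
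$$s+1\ge\sum_{j\in\mathcal J}m_j\ge(1-\varepsilon)\sum_{j\in\mathcal J}\operatorname{ld}\lambda^j-L^{2-\varepsilon/2}=\Big(\frac{(1-\varepsilon)(1-2\varepsilon)}{1+\varepsilon}-o(1)\Big)\Lambda(2^N).$$
The fraction exceeds $1-4\varepsilon$, which contradicts the choice of $s$.

Fix $j$ satisfying (3), and put $\ell=\lambda^j$. Delete from (2) all terms involving a set $X_i$ of size greater than $\ell$. This changes the sum by at most $2^{N-\ell+O(s^3)}$. We show that the truncated sum has only $2^{o(\ell)}$ possible values.

Since $\ell\ge N^\varepsilon$, there are $2^{o(\ell)}$ choices for $\nu$, for $a$, and for which indices have $|X_i|\le\ell/\lambda$, $\ell/\lambda<|X_i|\le\ell$, or $|X_i|>\ell$. After permuting $[\nu]$, all retained sets lie in $[\lfloor4s\ell\rfloor]$.

The $m_j$ sets of the middle class are determined up to permutation by the sizes of their $2^{m_j}\le\ell^{1-\varepsilon}$ Venn regions. This gives $2^{o(\ell)}$ choices. Fix a representative for each choice.

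The smaller sets have total size at most
$$m_{j-1}\ell/\lambda+4s\ell/\lambda^2\le u:=2\ell L^{-\varepsilon/2}.$$
They are given by choosing at most $u$ out of at most $16s^2\ell$ pairs of an index and an element. This can be done in at most $(48s^2\ell/u)^u=2^{O(u\operatorname{ld}L)}=2^{o(\ell)}$ ways.

Since $\ell\le N^{1-\varepsilon}$, the index $j$ accounts for at most $2^{N-\ell+o(\ell)}$ of the integers in question. Summing over the at most $L$ indices $j\in\mathcal J$ proves the lemma. ∎

## 6 The upper bound for VDM

We now combine Sections 4 and 5.

**Theorem 6.1.** *For every $\varepsilon>0$ and almost all $k$ we have $\mathrm{VDM}(k)\le\mathrm{nM}(k)-(1-\varepsilon)\Lambda(k)$.*

**Proof.** Take $\varepsilon,N,s,g$ as in Lemma 5.4, and let $2^N\le k<2^{N+1}$. Suppose $\mathrm{VDM}(k)\ge k+g$. Then Theorem 4.2 gives a $(g,s)$-number within distance $2^{g-g/(20s)}\le2^{N-N^{1-\varepsilon}}$ of $k$. By Lemma 5.4 this happens for at most a fraction $2^{-N^\varepsilon/2}$ of these $k$. All other $k$ satisfy
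$$\mathrm{VDM}(k)<k+N+2-s\le\mathrm{nM}(k)-(1-5\varepsilon)\Lambda(k).$$
As $\varepsilon$ can be arbitrarily small, the theorem follows. ∎

Part 1 of the next corollary answers, for $\mathrm{VDM}$ and $\mathrm{FCM}$, the question on asymptotics in [10, Subsection 15.2].

**Corollary 6.2.**

1. *We have $\mathrm{VDM}(k)-k\sim\mathrm{FCM}(k)-k\sim\operatorname{ld}k$, and $\limsup_k\,(\mathrm{nM}(k)-\mathrm{VDM}(k))/\Lambda(k)=1$.*
2. *For every $\varepsilon>0$ and almost all $d$, the least number of clauses of a CNF with exactly $d$ models lies between $(1-\varepsilon)\Lambda(d)$ and $(1+\varepsilon)\Lambda(d)$.*

**Proof.** Part 1 combines Theorems 3.4 and 6.1. For Part 2 the upper bound is Theorem 3.3. For the lower bound use the parameters of Lemma 5.4. A clause-set with $d\in[2^N,2^{N+1})$ models is over at least $N$ variables. If it has at most $s-2$ clauses, then $d$ is a $(g,s)$-number. ∎

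**Example 6.3.** Explicit deficiencies with an unbounded gap are $k=(4^m-1)/3$, whose binary digits alternate. Let $N=\operatorname{fld}k$, and suppose $\mathrm{VDM}(k)\ge k+g$, where $g=N+1-s$ and $1\le s\le\operatorname{ld}N$. Theorem 4.2 gives a $(g,s+1)$-number sharing its first $\Omega(N/s)$ digits with $k$. By Corollary 5.3, $s=\Omega(\operatorname{ld}N)$. So $\mathrm{nM}(k)-\mathrm{VDM}(k)=\Omega(\operatorname{ld}\operatorname{ld}k)$ for these $k$.

## 7 Hitting clause-sets and full clauses

Model counts of hitting clause-sets are much more restricted than general ones.

**Lemma 7.1.** *If $G$ is a satisfiable hitting clause-set over $n$ variables, then $\#(G)-1$ has at least $n-c(G)$ ones in binary.*

**Proof.** The number $2^n-\#(G)$ is a sum of $c(G)$ powers of $2$, so it has at most $c(G)$ ones. Its bitwise complement in $n$ digits is $\#(G)-1$. ∎

If $F\in\mathcal{MU}$ has deficiency $k$ and $f$ full clauses, then its non-full clauses form a clause-set $G$ over $\operatorname{var}(F)$ with
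$$\#(G)=f,\qquad c(G)=n(F)-(f-k).\tag{4}$$

**Theorem 7.2.** $\mathrm{FCH}(k)=S_2(k)$ *for all $k\ge1$.*

**Proof.** The lower bound is the main result of [11]. Let $f=\mathrm{FCH}(k)$. By (4) and Lemma 7.1, $f-1$ has at least $f-k$ ones in binary. By Legendre's formula the exponent of $2$ in $(f-1)!$ is then at most $k-1$. Hence $f\le S_2(k)$. ∎

**Theorem 7.3.** *For almost all $k$ we have $\mathrm{VDH}(k)\le\mathrm{nM}(k)-(\operatorname{ld}k)^{1/3}+3$. In particular $\mathrm{VDH}(k)<\mathrm{VDM}(k)$ for almost all $k$.*

**Proof.** Let $2^N\le k<2^{N+1}$, $s=\lfloor N^{1/3}\rfloor-1$ and $g=N+1-s$. Suppose $\mathrm{VDH}(k)\ge k+g$. Then Theorem 4.2 gives a hitting clause-set $G$ with $|\#(G)-k|\le2^{N-\Omega(N^{2/3})}$.

By Lemma 7.1, at most $s+1$ of the $N+2$ digits of $\#(G)-1$ are zero. This leaves at most $(N+3)^{s+1}=2^{o(N^{2/3})}$ values for $\#(G)$, and hence $o(2^N)$ values for $k$. The second assertion follows with Theorem 3.4. ∎

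**Theorem 7.4.** *For infinitely many $k$ we have $\mathrm{VDM}(k)-\mathrm{FCM}(k)=\Omega(\operatorname{ld}\operatorname{ld}k)$.*

**Proof.** Let $n$ be large and $u=\lfloor\sqrt n/2\rfloor$. Over $n$ variables choose $u$ pairwise clashing clauses, such that the $i$-th misses exactly $2i$ variables and no variable is missed twice. This is possible since at least $n/2$ variables remain for the clashes.

Exclude each model by a full clause. The result is in $\mathcal{UHIT}$ and has deficiency
$$k=2^n-\sum_{i=1}^u4^i+u-n.$$
Every variable is missing from at most one clause, so $\mathrm{VDM}(k)\ge k+n-1$.

Write $\mathrm{FCM}(k)=k+n+1-s$. Then $1\le s\le n$, because $k<S_2(k)\le\mathrm{FCM}(k)\le\mathrm{nM}(k)\le k+n$. By (4), $\mathrm{FCM}(k)$ is an $(n+1-s,s)$-number. It differs from $2^n-\sum_i4^i$ by at most $n$, so it has at least $u-O(\operatorname{ld}n)$ blocks of ones. Corollary 5.3 gives $s=\Omega(\operatorname{ld}n)$, and $\mathrm{VDM}(k)-\mathrm{FCM}(k)\ge s-2$. ∎

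## 8 Algorithmic implications

By [10, Theorem 9.10], a clause-set with $\sigma(F)\ge1$ and $\mu\mathrm{vd}(F)>\mathrm{nM}(\sigma(F))$ has a non-trivial autarky. Lemma 2.2 allows us to find one. We use that $\mathrm{nM}$ is increasing, and that for $k\geq 2$
$$\mathrm{nM}(k)=\max_{2\le e\le k}\min\big(2e,\ \mathrm{nM}(k-e+1)+e\big)$$
by [10, Section 7]. We also use two polynomial-time procedures from [10, Section 10]. One computes an inclusion-minimal set of variables attaining the surplus. The other finds a non-trivial autarky when there is at least one variable and the surplus is at most $0$.

**Theorem 8.1.** *Given a multi-clause-set $F$ with $\sigma(F)\ge1$ and $\mu\mathrm{vd}(F)>\mathrm{nM}(\sigma(F))$, a non-trivial autarky can be computed in polynomial time.*

**Proof.** Let $k=\sigma(F)$, and compute a minimal non-empty $Z$ with $\delta(F[Z])=k$. Then $H=F[Z]$ is critical, and $\mu\mathrm{vd}(H)>\mathrm{nM}(k)\ge k+1$, which forces $|Z|\ge2$. It suffices to satisfy $H$, since a satisfying assignment on $Z$ is a non-trivial autarky for $F$.

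Choose $v\in Z$ and satisfy its more frequent literal, obtaining the multi-clause-set $H'$. If $e$ clauses are removed, then $2e>\mathrm{nM}(k)$, and so $e\ge2$.

By Lemma 2.2 and Hall's theorem, any sub-multi-clause-set of $H'$ missing a variable of $Z\setminus\{v\}$ has a matching of its clauses to distinct variables. It can therefore be satisfied in polynomial time. So we may assume $\operatorname{var}(H')=Z\setminus\{v\}$. It then suffices to find a non-trivial autarky for $H'$, because the clauses it leaves untouched can be satisfied by a matching.

If $\sigma(H')\le0$, the second procedure does this. Otherwise $1\le\sigma(H')\le\delta(H')=k-e+1$, so $e\le k$. Since $2e>\mathrm{nM}(k)$, the recursion for $\mathrm{nM}$ gives
$$\mu\mathrm{vd}(H')\ge\mu\mathrm{vd}(H)-e>\mathrm{nM}(k)-e\ge\mathrm{nM}(k-e+1)\ge\mathrm{nM}(\sigma(H')).$$
We apply the algorithm to $H'$. This is a single recursive call, on fewer variables. ∎

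## 9 Conclusion and open problems

We have determined the maximal and the typical size of $\mathrm{nM}(k)-\mathrm{VDM}(k)$, including the leading constant. The four conjectures listed in [10, Subsection 15.1] are now decided: the one on autarkies holds, and the other three fail. Our degree bounds are asymptotic, and do not give the exact value of $\mathrm{VDM}(k)$ for individual $k$. The following questions remain open.

**Question 9.1.** What is the least $k$ with $\mathrm{VDM}(k)\le\mathrm{nM}(k)-2$?

**Question 9.2.** Is $\mathrm{VDM}$ computable, as conjectured in [10]? The reductions in Section 5 preserve the model count, but need not preserve variable-degrees.

**Question 9.3.** Is there a constant $c<1$ with $\mathrm{VDH}(k)-k=(c+o(1))\operatorname{ld}k$ for almost all $k$?
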